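\documentclass{amsart}

\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand\N{{\mathbb N}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\capa}{cap}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[A Wiener criterion for intermittent maps]{A Wiener criterion for the
Borel-Cantelli property of intermittent interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\alpha$ be the intermittent map of parameter $\alpha$. For
$\alpha<1$, Gou\"ezel proved that intervals $A_n$ with
$\sum\Leb(A_n)=\infty$ are visited infinitely often by almost every orbit.
We give a necessary and sufficient condition, in the form of a Wiener
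series, for every sequence of intervals and every $\alpha>0$. It covers in
particular the maps whose invariant measure is infinite, and gives the
optimal form of Gou\"ezel's theorem for them. The main step is a conditional
Borel-Cantelli lemma. For maps with a general neutral fixed point, we show
that this lemma holds if and only if the logarithm of the return time is
integrable.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a map of $(0,1]$, and let $(A_n)_{n\geq0}$ be a sequence of
intervals, possibly empty. We call it a \emph{Borel-Cantelli sequence} if,
for Lebesgue almost every $x$, there are infinitely many $n$ with
$T^nx\in A_n$. For uniformly expanding maps such as the Gauss map, this
happens exactly when $\sum\Leb(A_n)=\infty$, by a theorem of Philipp
\cite{Phi} (see \cite{CK} for hyperbolic systems). A neutral fixed point
creates long correlations, and the answer then depends on the positions of
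the intervals, both in space and in time. In this paper we determine all the
Borel-Cantelli sequences of the maps
\begin{equation}
T_\alpha(x)=
\begin{cases}
x(1+2^\alpha x^\alpha)&\text{ if }x\in(0,1/2],\\
2x-1&\text{ if }x\in Y:=(1/2,1],
\end{cases}
\end{equation}
of \cite{LSV}, for all $\alpha>0$. Their absolutely continuous invariant
measure $\mu$ is finite for $\alpha<1$ and infinite for $\alpha\geq1$.

For $\alpha<1$, Kim \cite{Kim} showed that the condition
$\sum\mu(A_n)=\infty$ is not sufficient, and Gou\"ezel \cite{Gou07} showed
that the condition $\sum\Leb(A_n)=\infty$ is. Much of the later work deals
with the number of visits \cite{HNPV,DMR,Fro,Wang}. On the existence of
infinitely many visits, the closest result we know is due to Wang
\cite[Theorem 6.2]{Wang}. He gives a necessary and sufficient condition for
shrinking targets of the form $(0,r_n]$, not necessarily nested, when
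$\alpha<1$ (and for random compositions with a stationary probability). For
$\alpha\geq1$, Galatolo, Holland, Persson and Zhang \cite{GHPZ} obtained
Borel-Cantelli lemmas for shrinking targets from almost sure bounds on return
times. We are not aware of an earlier necessary and sufficient condition in
this range.

Let $g:(0,1]\to(0,1/2]$ be the inverse of the left branch. The intervals
will enter the criterion only through the numbers
\begin{equation}\label{eq:p}
p_m=\Leb\bigl(A_m\cup g(A_{m+1})\cup g^2(A_{m+2})\cup\cdots\bigr),
\end{equation}
which play the role of the entrance envelope of \cite{Wang}. The parameter
will enter through the function
\[
W(t)=
\begin{cases}
1&\text{ if }\alpha<1,\\
\log(e+t)&\text{ if }\alpha=1,\\
(1+t)^{1-1/\alpha}&\text{ if }\alpha>1.
\end{cases}
\]
Let $\Delta_k$ be the set of integers in $[2^k,2^{k+1})$. Define its
\emph{capacity} by
\begin{equation}\label{eq:cap}
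\capa_k=\max\Bigl\{\sum_{m\in\Delta_k}q_m\ :\ 0\leq q_m\leq p_m,\quad
\sum_{m\in\Delta_k,\,m<n}\frac{q_m}{W(n-m)}\leq1\text{ for all }n\Bigr\}.
\end{equation}
One can avoid this optimization by using the set $S\subset\N^*$ defined by
the following induction: an integer $m\in\Delta_k$ belongs to $S$ if and only
if
\begin{equation}\label{eq:S}
\sum_{j\in S\cap\Delta_k,\ j<m}\frac{p_j}{W(m-j)}\leq1.
\end{equation}

\begin{thm}\label{main_thm}
Let $\alpha>0$, and let $(A_n)$ be any sequence of intervals in $(0,1]$. The
following are equivalent:
\begin{enumerate}
\item $(A_n)$ is a Borel-Cantelli sequence for $T_\alpha$;
\item $\sum_k\capa_k/W(2^k)=\infty$;
\item $\sum_{m\in S}p_m/W(m)=\infty$.
\end{enumerate}
When they fail, the set $\{n:T_\alpha^nx\in A_n\}$ is finite for almost
every $x$.
\end{thm}

For $\alpha<1$, we have $\capa_k=\min(1,\sum_{m\in\Delta_k}p_m)$, and the
criterion is simply $\sum p_m=\infty$. As $p_m\geq\Leb(A_m)$, it contains the
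theorem of \cite{Gou07}. For general $\alpha$, that theorem takes the
following form.

\begin{cor}\label{cor:length}
Let $\alpha>0$ and $L_k=\sum_{n\in\Delta_k}\Leb(A_n)$. Then $(A_n)$ is a
Borel-Cantelli sequence as soon as
\begin{equation}\label{eq:length}
\sum_k\frac{\min(L_k,W(L_k))}{W(2^k)}=\infty.
\end{equation}
Conversely, if numbers $L_k\in[0,2^{k-1}]$ do not satisfy \eqref{eq:length},
they arise from a sequence of intervals in $Y$ which is not Borel-Cantelli.

For every $\alpha\geq1$, there are sets $A_n\in\{\emptyset,Y\}$ with
$\sum\Leb(T_\alpha^{-n}A_n)=\infty$ which do not form a Borel-Cantelli
sequence.
\end{cor}

Condition \eqref{eq:length} amounts to $\sum L_k=\infty$ for $\alpha<1$, to
$\sum k^{-1}\log(1+L_k)=\infty$ for $\alpha=1$, and to
$\sum(2^{-k}L_k)^{1-1/\alpha}=\infty$ for $\alpha>1$. For shrinking targets,
the capacities disappear altogether.

\begin{cor}\label{cor:monotone}
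Let $\alpha>0$, and assume that $\Leb(A_n)$ is nonincreasing. If
$\sum\Leb(A_n)/W(n)=\infty$, then $(A_n)$ is a Borel-Cantelli sequence. The
converse holds if the intervals are nested, or if they all lie in $(d,1]$ for
some $d>0$.
\end{cor}

The core of the proof does not depend on the shape of the fixed point. Say
that $T:(0,1]\to(0,1]$ is \emph{admissible} if $T(x)=2x-1$ on $Y$, and if the
restriction of $T$ to $(0,1/2]$ is a $C^2$ bijection onto $(0,1]$ with $T'>1$
and $|T''|\leq\omega$, for some nonincreasing integrable function $\omega$.
All the maps $T_\alpha$ are admissible, and no regular variation is required.
Let $\phi$ be the first return time to $Y$, and define $g$ and $p_m$ as above.

\begin{thm}\label{thm:general}
Let $T$ be admissible. The equivalence
\begin{equation}\label{eq:levy}
T^nx\in A_n\text{ infinitely often}\iff
\sum_mp_m1_Y(T^mx)=\infty,\quad\text{for almost every }x,
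\end{equation}
holds for all sequences of intervals if and only if
\begin{equation}\label{eq:log}
\int_Y\log\phi\dd\!\Leb<\infty.
\end{equation}
For intervals contained in some $(d,1]$ with $d>0$, it holds without
\eqref{eq:log}.
\end{thm}

The series in \eqref{eq:levy} converges almost everywhere or diverges almost
everywhere, and Lemma \ref{lem:sieve} gives a deterministic test to decide
which, for every admissible map.

Let us describe the argument informally. We cut an orbit into excursions from
$Y$. An excursion starting at time $m$ meets a target if its starting point
lies in a certain set $D_m\subset Y$, of relative measure $p_m$. The proof in
\cite{Gou07} is a second moment estimate for the visits, with summable errors
provided by operator renewal theory. Such errors are not available in
infinite measure, where belonging to $D_i$ may force an excursion to end just
before a much later time $j$. We therefore use second moments only for the
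series in \eqref{eq:levy}. This part follows the classical Wiener test for
Markov chains \cite{Lam,BPP}; see also \cite{KS} for related criteria for
perpetual integrals.

If the length of an excursion determined whether it meets a target,
\eqref{eq:levy} would be L\'evy's conditional Borel-Cantelli lemma. It does
not: $D_m$ may have infinitely many components, and membership in $D_m$ may
depend on many later excursions. The key estimate, Lemma \ref{lem:pending},
says that conditionally on a return at time $m$, the expected number of past
excursions whose outcome is still undecided is bounded uniformly in $m$. When
\eqref{eq:log} fails, long excursions can announce a future visit many times,
and this produces a counterexample to \eqref{eq:levy}.

\begin{rem}
Condition \eqref{eq:log} means that the partition of $Y$ by the values of
$\phi$ has finite entropy. It fails only for extremely flat fixed points, for
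instance for the left branch $x+2e^2x^2e^{-1/x}$ (compare \cite{Tha83}). For
such maps, we do not obtain a criterion covering all sequences of intervals
that accumulate at $0$.
\end{rem}

\section{Abstract tools}

Throughout, $T$ is an admissible map and $\nu=2\Leb|_Y$. We write $C,c$ for
positive constants that may change from line to line.

The intervals $J_k=g^k(Y)$, $k\geq0$, form a partition of $(0,1]$. For
$a\geq1$, the map $\psi_a(y)=(1+g^{a-1}y)/2$ sends $Y$ onto
$I_a=\{\phi=a\}$, and is the inverse of $T^a$ on this interval. Since $T'>1$,
the sequence
\[
f_a=\nu(I_a)=\Leb(J_{a-1})>0
\]
is nonincreasing, and $\psi_a'\leq1/2$.

A \emph{word} is a finite, possibly empty, sequence $v=a_1\dots a_r$ of
positive integers. It has $\ell(v)=r$ letters and \emph{duration}
$|v|=a_1+\dots+a_r$. Put $\psi_v=\psi_{a_1}\circ\dots\circ\psi_{a_r}$,
$[v]=\psi_v(Y)$ and $\nu(v)=\nu([v])\leq2^{-\ell(v)}$. The cylinders of
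duration $m$ are intervals which partition $R_m=Y\cap T^{-m}Y$, and
$T^m=\psi_v^{-1}$ on $[v]$. Let $u_m=\nu(R_m)$. Then $u_m>0$, and
$\sum u_m=\sum_v\nu(v)=\infty$.

\begin{lem}\label{lem:dist}
There is $K\geq1$ such that, for every word $v$ and every measurable
$B\subset Y$,
\begin{equation}\label{eq:dist}
K^{-1}\nu(v)\nu(B)\leq\nu(\psi_vB)\leq K\nu(v)\nu(B).
\end{equation}
\end{lem}

\begin{proof}
The argument is standard. Write $J_j=(x_{j+1},x_j]$. For $x,y\in Y$,
\[
|\log(g^k)'(x)-\log(g^k)'(y)|\leq\sum_{j=1}^k\omega(x_{j+1})|g^jx-g^jy|.
\]
As $T'$ is bounded, $\Leb(J_j)\leq C\Leb(J_{j+1})$, and therefore
$\sum_j\omega(x_{j+1})\Leb(J_j)\leq C\int\omega$. Thus the maps $g^k$ have
uniformly bounded distortion on $Y$. This gives
$|g^jx-g^jy|\leq C\Leb(J_j)|x-y|$, and the same inequality now shows that the
functions $\log\psi_a'$ are uniformly Lipschitz. Since $\psi_a'\leq1/2$, the
distortion of all compositions is bounded.
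\end{proof}

In particular, $\nu(vv')$ and $\nu(v)\nu(v')$ agree up to a factor $K$.
Summing \eqref{eq:dist} over the words of duration $m$ gives
\begin{equation}\label{eq:markov}
K^{-1}u_m\nu(B)\leq\nu(Y\cap T^{-m}B)\leq Ku_m\nu(B).
\end{equation}
Hence $\nu(R_i\cap R_j)\leq Ku_iu_{j-i}$ for $i\leq j$, and
$u_{i+j}\geq K^{-1}u_iu_j$.

The next lemma expresses the exactness of $T$ (compare \cite{Tha83}).

\begin{lem}\label{lem:01}
Let $E_m\subset(0,1]$ be measurable sets with $E_m=T^{-1}E_{m+1}$ for all
$m\geq0$. Then they are all null, or all of full measure.
\end{lem}

\begin{proof}
Let $h_m=\nu(E_m\cap Y)$, and let $\tau_r(y)$ be the $r$-th return time of
$y\in Y$. We have $E_m\cap[v]=\psi_v(E_{m+|v|}\cap Y)$, and similarly for
complements. By \eqref{eq:dist} and the martingale convergence theorem,
$h_{m+\tau_r(y)}\to1_{E_m}(y)$ for almost every $y\in Y$. Taking $v=1$ shows
that $h_{n+1}\leq Ch_n$ and $1-h_{n+1}\leq C(1-h_n)$. Hence
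$h_{m+1+\tau_r(y)}$ has the same limit, and $E_m\cap Y=E_{m+1}\cap Y$ up to a
null set. The sequence $h_m$ is therefore constant, and by the above
convergence its value is $0$ or $1$. Finally,
$E_m\cap J_k=g^k(E_{m+k}\cap Y)$.
\end{proof}

For any sets $A_n$ and numbers $p_m\in[0,1]$, the lemma applies to the event
that $T^nx\in A_n$ infinitely often, and to the event that the series
\[
Z(x)=\sum_mp_m1_Y(T^mx)
\]
diverges. To study $Z$, we use the Paley-Zygmund inequality
\begin{equation}\label{eq:PZ}
\nu\Bigl(X\geq\frac12\int X\dd\nu\Bigr)\geq
\frac{(\int X\dd\nu)^2}{4\int X^2\dd\nu}\qquad(X\geq0),
\end{equation}
and the following last exit decomposition.

\begin{lem}\label{lem:last}
Let $q_j\geq0$, and let $F$ be a set of integers such that
$\sum_{j<m}q_ju_ju_{m-j}\geq u_m$ for all $m\in F$. Then
$\nu(\bigcup_{m\in F}R_m)\leq K^2\sum_jq_ju_j$.
\end{lem}

\begin{proof}
We may assume that $F$ is finite. Let $B_m$ be the set of $y\in Y$ such that
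$T^ny\notin Y$ whenever $n\geq1$ and $m+n\in F$. For fixed $j$, the sets
$Y\cap T^{-(m-j)}B_m$, with $m\in F$ and $m\geq j$, are disjoint. For $j=0$,
their union is $\bigcup_{m\in F}R_m$. Using \eqref{eq:markov} twice, we get
\[
\nu\Bigl(\bigcup_{m\in F}R_m\Bigr)\leq K\sum_{m\in F}u_m\nu(B_m)
\leq K\sum_jq_ju_j\sum_{m\in F,\,m>j}u_{m-j}\nu(B_m)
\leq K^2\sum_jq_ju_j.\qedhere
\]
\end{proof}

Fix numbers $p_m\in[0,1]$. For $N\geq0$, define a set $S_N$ inductively: an
integer $m\geq N$ belongs to $S_N$ if and only if
\[
\sum_{j\in S_N,\ j<m}p_ju_ju_{m-j}\leq u_m.
\]
Put $\Sigma_N=\sum_{m\in S_N}p_mu_m$. Lemma \ref{lem:last} gives
\begin{equation}\label{eq:rejected}
\nu\Bigl(\bigcup_{m\geq N,\ m\notin S_N}R_m\Bigr)\leq K^2\Sigma_N.
\end{equation}
If $F\subset S_N$ is finite and $X=\sum_{m\in F}p_m1_{R_m}$, then
\begin{equation}\label{eq:second}
\int X^2\dd\nu\leq\int X\dd\nu+
2K\sum_{m\in F}p_m\sum_{j\in F,\,j<m}p_ju_ju_{m-j}\leq3K\int X\dd\nu.
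\end{equation}
By the Cauchy-Schwarz inequality, it follows that $\Sigma_N\leq3K$.

\begin{lem}\label{lem:sieve}
If $\inf_N\Sigma_N>0$, then $Z=\infty$ almost everywhere. Otherwise,
$Z<\infty$ almost everywhere.
\end{lem}

\begin{proof}
The function $\sum_{m\in S_N}p_m1_{R_m}$ is integrable, so
\eqref{eq:rejected} gives $\nu(Z=\infty)\leq K^2\Sigma_N$ for all $N$.
Conversely, assume that $\Sigma_N>s>0$ for all $N$. Choose $F\subset S_N$
with $\int X\dd\nu\geq s$. By \eqref{eq:PZ} and \eqref{eq:second}, we have
$\sum_{m\geq N}p_m1_{R_m}\geq s/2$ on a set of measure at least $s/(12K)$.
Since $N$ is arbitrary, $\nu(Z=\infty)>0$. Lemma \ref{lem:01} concludes the
proof in both cases.
\end{proof}

For the maps $T_\alpha$, we need the following known facts. The return time
satisfies $\nu(\phi>n)=O(n^{-1/\alpha})$, so \eqref{eq:log} holds. The
density of $\mu$ is bounded above and below on $Y$. Finally,
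\[
W(n)\,\mu(Y\cap T_\alpha^{-n}Y)\text{ converges to a finite positive limit.}
\]
For $\alpha<1$, this is mixing \cite{LSV}. It is due to Thaler \cite{Tha00}
for $\alpha=1$, to Melbourne and Terhesiu \cite[Theorem 1.1]{MT} for
$1<\alpha<2$, and to Gou\"ezel \cite{Gou11} for all $\alpha>1$. We will only
use the consequence
\begin{equation}\label{eq:uW}
c/W(n)\leq u_n\leq C/W(n)\qquad(n\geq0).
\end{equation}
Note also that $W\geq1$ is nondecreasing, and that $W(2t)\leq2W(t)$.

\begin{lem}\label{lem:wiener}
Let $T=T_\alpha$ and $p_m\in[0,1]$. Define $\capa_k$ and $S$ by
\eqref{eq:cap} and \eqref{eq:S}. Each of the conditions (2) and (3) of
Theorem \ref{main_thm} is equivalent to the almost everywhere divergence
of $Z$.
\end{lem}

\begin{proof}
Assume (3). If $S\cap\Delta_k$ has elements smaller than $n$, let $n'$ be the
largest one. By \eqref{eq:S} for $n'$ and the monotonicity of $W$,
\[
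\sum_{m\in S\cap\Delta_k,\ m<n}\frac{p_m}{W(n-m)}\leq p_{n'}+1\leq2.
\]
Hence $\capa_k\geq\frac12\sum_{m\in S\cap\Delta_k}p_m$, and (2) follows.

Assume (2), and choose $q_m$ attaining the maximum \eqref{eq:cap} in each
block. Let $X_M=\sum_{m=1}^Mq_m1_{R_m}$ and $E_M=\int X_M\dd\nu$, so that
$E_M\to\infty$. By \eqref{eq:uW}, we have $u_{j-i}\leq Cu_j$ for $i<j/2$, and
$u_i\leq Cu_j$ for $j/2\leq i<j$. As $[j/2,j)$ meets at most two blocks,
\[
\sum_{1\leq i<j}q_iu_iu_{j-i}\leq Cu_j(E_M+1)\qquad(j\leq M).
\]
Thus $\int X_M^2\dd\nu\leq C(E_M^2+E_M)$. By \eqref{eq:PZ}, for large $M$ we
have $Z\geq E_M/2$ on a set of measure at least $c$. By Lemma \ref{lem:01},
$Z=\infty$ almost everywhere.

Assume finally that (3) fails. Then $\sum_{m\in S}p_m1_{R_m}$ is integrable.
If $m\in\Delta_k\setminus S$, then
$\sum_{j\in S\cap\Delta_k,\,j<m}p_ju_ju_{m-j}\geq cu_m$, by \eqref{eq:uW}.
Lemma \ref{lem:last} gives, for every $k$,
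\[
\nu(Z=\infty)\leq\nu\Bigl(\bigcup_{m\geq2^k,\ m\notin S}R_m\Bigr)
\leq C\sum_{j\in S,\ j\geq2^k}p_ju_j.
\]
The last sum tends to $0$, so $\nu(Z=\infty)=0$.
\end{proof}

Our last tool is a form of Wald's inequality. Given
$\xi:\N^*\to[1,\infty)$, extend it additively to words, and put
\[
U_\xi(t)=\sum_{v:\,\xi(v)<t}\nu(v),\qquad
e_\xi(t)=\sum_af_a\min(\xi(a),t).
\]
If $a_1,a_2,\dots$ are the successive excursion lengths of a point of $Y$,
then
\[
t\leq\sum_{r\geq0}1_{\{\xi(a_1\dots a_r)<t\}}\min(\xi(a_{r+1}),t).
\]
Integrating and using \eqref{eq:dist}, we obtain
\begin{equation}\label{eq:wald}
t\leq KU_\xi(t)\,e_\xi(t)\qquad(t>0).
\end{equation}
When $\xi(a)=a$, we write $U(t)=U_\xi(t)=\sum_{n<t}u_n$.

\section{Proof of the main theorem}

In this section, $T$ is any admissible map. We use convolutions of sequences
indexed by $\N=\{0,1,\dots\}$, with $f_0=0$. Let $\sigma_r(n)$ be the total
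measure of the cylinders with $r$ letters and duration $n$, so that
$\sigma_1=f$. A word can be written in at most one way as $vv'$ with
$\ell(v')=r$. Hence
\begin{equation}\label{eq:usigma}
u*\sigma_r\leq Ku.
\end{equation}

We first show that, conditionally on a return at time $m$, the last excursion
is unlikely to be long, uniformly in $m$.

\begin{lem}\label{lem:long}
For real $L\geq1$, let $f^{(L)}=f1_{[L,\infty)}$. Then
$u*f^{(L)}\leq K^2u/U(L/2)$.
\end{lem}

\begin{proof}
Fix $m$. To a letter $a\geq L$, a word $v$ of duration $m-a$ and a word $z$
of duration $k<L/2$, associate the word $v\,(a-k)\,z$, of duration $m$. The
letter $a-k$ is its last letter larger than $L/2$, so this correspondence is
injective. As $f_{a-k}\geq f_a$, the new word has measure at least
$K^{-2}\nu(v)f_a\nu(z)$. Summing gives
$u_m\geq K^{-2}U(L/2)\,(u*f^{(L)})(m)$.
\end{proof}

Next, we compare a single word with the other words of the same duration.

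\begin{lem}\label{lem:word}
There are $\theta\in(0,1)$ and a sequence $\rho\geq0$ such that
$u*\rho\leq Cu$ and, for every word $v$,
\[
\nu(v)\leq C\theta^{\ell(v)}\rho(|v|).
\]
\end{lem}

\begin{proof}
Let $\epsilon=1/(2K^2)$, and choose an integer $L$ with
$U(L/2)\geq2K^5/\epsilon$. The sequence $u_n/K$ is positive, bounded,
supermultiplicative and not summable. By Fekete's lemma, $u_n^{1/n}\to1$. We
can therefore choose $b\geq1$ with
$2^{-b}\leq\frac\epsilon2\min_{n\leq bL}u_n$. Take $\lambda\in(0,1)$ with
$\lambda^{bL+L}\geq1/2$, and put
\[
\rho(n)=\sum_r\lambda^r\sigma_r(n)=\sum_{|v|=n}\lambda^{\ell(v)}\nu(v).
\]
Then $u*\rho\leq Cu$ by \eqref{eq:usigma}. Concatenating words shows that
$\rho(n)\rho(n')\leq K\rho(n+n')$.

We claim that $\nu(v)\leq\epsilon\rho(|v|)$ whenever $\ell(v)=b$. If all the
letters of $v$ are smaller than $L$, then $|v|\leq bL$, and
\[
\rho(|v|)\geq u_{|v|}/2\geq2^{-b}/\epsilon\geq\nu(v)/\epsilon.
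\]
Otherwise, write $v=v'av''$ with $a\geq L$. The words $v'\,(a-|z|)\,z\,v''$,
for $|z|<L/2$, are distinct. They have duration $|v|$, at most $b+L$ letters,
and measure at least
\[
K^{-3}\nu(v')f_a\nu(z)\nu(v'')\geq K^{-5}\nu(v)\nu(z).
\]
Thus $\rho(|v|)\geq\frac12K^{-5}U(L/2)\nu(v)\geq\nu(v)/\epsilon$, which proves
the claim.

Cut an arbitrary word as $v=v_1\dots v_kv_{k+1}$, with $\ell(v_i)=b$ for
$i\leq k$ and $\ell(v_{k+1})<b$. Since
$\nu(v_{k+1})\leq\lambda^{-b}\rho(|v_{k+1}|)$, we get
\[
\nu(v)\leq\lambda^{-b}(K\epsilon)^k\prod_{i=1}^{k+1}\rho(|v_i|)
\leq\lambda^{-b}(K^2\epsilon)^k\rho(|v|)=\lambda^{-b}2^{-k}\rho(|v|).
\]
The lemma follows with $\theta=2^{-1/b}$.
\end{proof}

Say that a sequence $(D_m)$ of subsets of $Y$ is \emph{tame} if one of the
following holds:
\begin{itemize}
\item[(a)] each $D_m\cap I_a$ is a union of at most $b_0$ intervals, where
$b_0$ does not depend on $m$ or $a$;
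\item[(b)] each $D_m\cap I_a$ is a union of at most $a$ intervals, and
\eqref{eq:log} holds.
\end{itemize}
The constants below depend only on $T$ and, in case (a), on $b_0$. Fix a tame
sequence, and let $G_m=Y\cap T^{-m}D_m$. An integer $i<|v|$ is
\emph{undecided} for the word $v$ if $[v]$ meets both $G_i$ and its
complement. Let $\mathcal N(v)$ be the number of these integers.

\begin{lem}\label{lem:pending}
There is $C_0$ such that $\sum_{|v|=m}\mathcal N(v)\nu(v)\leq C_0u_m$ for all
$m$.
\end{lem}

\begin{proof}
If $i$ is undecided for $v$, it is a return time of some point of $[v]$.
Hence $v=v'az$, where $|v'|=i$, $a$ is a letter, and $[az]$ meets both $D_i$
and its complement. Let $\mathcal Z(i,a,n)$ be the set of words $z$ of
duration $n$ with this last property. By \eqref{eq:dist},
\begin{equation}\label{eq:pendingsum}
\sum_{|v|=m}\mathcal N(v)\nu(v)\leq
K^2\sum_{i+a+n=m}u_if_a\sum_{z\in\mathcal Z(i,a,n)}\nu(z).
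\end{equation}
For fixed $a$ and $n$, the cylinders $[az]$ are disjoint subintervals of
$I_a$. At most two of them meet both a given interval and its complement. So
$\mathcal Z(i,a,n)$ has at most $2b_0$ elements in case (a), and at most $2a$
elements in case (b).

In case (a), Lemma \ref{lem:word} bounds the inner sum by $C\rho(n)$. Then
\eqref{eq:pendingsum} is at most $C(u*f*\rho)(m)\leq Cu_m$.

In case (b), the words $z$ with $\theta^{\ell(z)}<1/a$ have measure at most
$C\rho(n)/a$. They contribute at most $C\rho(n)$ to the inner sum, and are
treated as in case (a). For the other words, we have $a\geq\theta^{-r}$ where
$r=\ell(z)$, and we sum over all words with $r$ letters and duration $n$. By
Lemma \ref{lem:long} and \eqref{eq:usigma}, their contribution to
\eqref{eq:pendingsum} is at most
\[
K^2\sum_{r\geq0}\bigl(u*f^{(\theta^{-r})}*\sigma_r\bigr)(m)
\leq K^5u_m\sum_{r\geq0}\frac1{U(\theta^{-r}/2)}.
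\]
By \eqref{eq:wald}, the last series is at most
\[
K\sum_af_a\sum_{r\geq0}\min(2a\theta^r,1)\leq C\sum_af_a(1+\log a),
\]
which is finite by \eqref{eq:log}.
\end{proof}

\begin{prop}\label{prop:key}
Let $(D_m)$ be tame, and define $\Sigma_N$ and $Z$ from the numbers
$p_m=\nu(D_m)$. For every $N$,
\begin{equation}\label{eq:twosided}
c\,\Sigma_N\leq\nu\Bigl(\bigcup_{m\geq N}G_m\Bigr)\leq2K^2\Sigma_N.
\end{equation}
Consequently, for almost every $x\in(0,1]$, one has $T^mx\in D_m$ infinitely
often if and only if $Z(x)=\infty$.
\end{prop}

\begin{proof}
The upper bound follows from \eqref{eq:rejected}, since $G_m\subset R_m$ and
$\nu(G_m)\leq Kp_mu_m$.

For the lower bound, let $F\subset S_N$ be finite, and put
\[
H=\bigcup_{m\in F}G_m,\qquad X=\sum_{m\in F}p_m1_{R_m},\qquad E=\int X\dd\nu.
\]
Call a word \emph{good} if $\mathcal N(v)\leq2C_0$. By Lemma
\ref{lem:pending}, the good cylinders of duration $m$ have total measure at
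least $u_m/2$. Let $R_m'$ be the union of those which are not contained in
$H$. Then
\[
\nu(R'_m)\geq u_m/2-\nu(R_m\cap H).
\]

We claim that
\begin{equation}\label{eq:overlap}
\sum_{m\in F}1_{R'_m\cap G_m}\leq(2C_0+1)1_H.
\end{equation}
Consider a point $y$ at which the sum is not zero, so that $y\in H$. Let $m$
be the largest index contributing to the sum, and let $[v]\subset R'_m$ be the
cylinder of duration $m$ containing $y$. If $i<m$ also contributes, then
$[v]$ meets $G_i$ at $y$. It is not contained in $G_i$, because it is not
contained in $H$. So $i$ is undecided for the good word $v$, and there are at
most $2C_0$ such indices. This proves \eqref{eq:overlap}.

By \eqref{eq:dist}, $\nu(R'_m\cap G_m)\geq K^{-1}p_m\nu(R'_m)$. Integrating
\eqref{eq:overlap}, and then using the Cauchy-Schwarz inequality and
\eqref{eq:second}, we obtain
\[
K(2C_0+1)\nu(H)\geq\frac E2-\int_HX\dd\nu
\geq\frac E2-\sqrt{3KE\nu(H)}\geq\frac E4-3K\nu(H).
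\]
Thus $\nu(H)\geq cE$. Letting $F$ increase to $S_N$ proves
\eqref{eq:twosided}.

It follows that $\nu(\limsup G_m)>0$ if and only if $\inf_N\Sigma_N>0$. The
last assertion is now a consequence of Lemmas \ref{lem:01} and
\ref{lem:sieve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm} and of the positive statements
of Theorem \ref{thm:general}]
Given intervals $A_n$, let
\[
D_m=Y\cap T^{-1}\Bigl(\bigcup_{k\geq0}g^kA_{m+k}\Bigr)
=\{y\in Y:T^{k+1}y\in A_{m+k}\text{ for some }0\leq k<\phi(y)\}.
\]
Then $\nu(D_m)$ is the number $p_m$ of \eqref{eq:p}. For $0\leq k<a$, the map
$T^{k+1}$ is increasing on $I_a$, with image $J_{a-1-k}$. Therefore,
$D_m\cap I_a$ is a union of at most $a$ intervals. If the $A_n$ lie in
$(d,1]$, only a bounded number of values of $k$ can contribute. So $(D_m)$ is
tame if the intervals stay away from $0$, or if \eqref{eq:log} holds.

Cut the orbit of $y\in Y$ at its visits to $Y$. All excursions are finite, so
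$T^my\in D_m$ infinitely often if and only if $T^n(Ty)\in A_n$ infinitely
often. Since $T$ sends $\nu$ to $\Leb$,
\[
\nu(\limsup G_m)=\Leb(\limsup T^{-n}A_n).
\]
By Proposition \ref{prop:key} and Lemma \ref{lem:01}, the two events in
\eqref{eq:levy} are both null or both of full measure. This proves
\eqref{eq:levy} in the two cases above.

The maps $T_\alpha$ satisfy \eqref{eq:log}. Theorem \ref{main_thm} therefore
follows from \eqref{eq:levy} and Lemma \ref{lem:wiener}.
\end{proof}

\begin{rem}\label{rem:Y}
If $T=T_\alpha$ and the intervals lie in $Y$, one can also apply Proposition
\ref{prop:key} and Lemma \ref{lem:wiener} to $D_m=A_m$. Theorem
\ref{main_thm} then holds with $p_m$ replaced by $\nu(A_m)$.
\end{rem}

\section{Proof of the corollaries}

Here $T=T_\alpha$. We will use the estimate
\begin{equation}\label{eq:sumW}
\sum_{j=1}^n\frac1{W(j)}\leq\frac{Cn}{W(n)},
\end{equation}
which is elementary in each of the three regimes.

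\begin{proof}[Proof of Corollary \ref{cor:length}]
Let $\Phi(t)=\min(t,W(t))$. Fix $k$ with $L_k>0$, and consider the sum
\[
\sum_{m\in\Delta_k,\ m<n}\frac{\Leb(A_m)}{W(n-m)}.
\]
If $L_k<1$, it is at most $1=L_k/\Phi(L_k)$. If $L_k\geq1$, since
$\Leb(A_m)\leq1$ and $W$ is nondecreasing, it is at most
$\sum_{j=1}^{\lceil L_k\rceil}1/W(j)\leq CL_k/\Phi(L_k)$. We may therefore
take $q_m=c\Leb(A_m)\Phi(L_k)/L_k$ in \eqref{eq:cap}. This gives
$\capa_k\geq c\,\Phi(L_k)$, and the first assertion follows.

For the converse, let $r_k=\lceil2L_k\rceil\leq2^k$. For
$2^k\leq n<2^k+r_k$, take for $A_n$ a subinterval of $Y$ of length $L_k/r_k$,
and let the other $A_n$ be empty. Use $p_m=\nu(A_m)$, as allowed by Remark
\ref{rem:Y}. The constraint in \eqref{eq:cap} for $n=2^k+r_k$ shows that
\[
\capa_k\leq\min(2L_k,W(r_k))\leq C\Phi(L_k).
\]
Hence $(A_n)$ is not Borel-Cantelli if \eqref{eq:length} fails.

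Finally, let $\alpha\geq1$. Then $W(W(2^k))/W(2^k)\to0$. Choose an infinite
set of large integers $k$ along which this ratio is summable. Put
$L_k=\lfloor W(2^k)\rfloor$ for these $k$, and $L_k=0$ for the others. The
series in \eqref{eq:length} converges, and the above construction can be
carried out with $A_n\in\{\emptyset,Y\}$. By \eqref{eq:uW},
$\sum\Leb(T^{-n}A_n)\geq c\sum L_k/W(2^k)=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monotone}]
By \eqref{eq:sumW}, we may take in \eqref{eq:cap} the constant sequence
$q_m=\min(\Leb(A_{2^{k+1}}),c\,2^{-k}W(2^k))$. Thus
\[
\frac{\capa_k}{W(2^k)}\geq
\min\Bigl(\frac{2^k\Leb(A_{2^{k+1}})}{W(2^k)},\,c\Bigr).
\]
By Cauchy condensation, this has infinite sum if
$\sum\Leb(A_n)/W(n)=\infty$.

For the converse, it suffices to show that $p_m\leq C\Leb(A_m)$ for large
$m$. Suppose that $A_n\subset(d,1]$ for all large $n$. On $J_j$, bounded
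distortion gives $(g^k)'\leq C\Leb(J_{k+j})/\Leb(J_j)$. Hence
$(g^k)'\leq C_df_{k+1}$ on $(d,1]$, and
\[
p_m\leq C_d\sum_kf_{k+1}\Leb(A_{m+k})\leq C_d\Leb(A_m).
\]
If the intervals are nested and this case does not apply, they all have $0$
as their left endpoint. Since $g(x)<x$, we then have $p_m=\Leb(A_m)$.
\end{proof}

\section{Necessity of the moment condition}

To complete the proof of Theorem \ref{thm:general}, assume that $T$ is
admissible and that $\sum f_a\log a=\infty$. We will construct intervals which
almost every orbit visits finitely often, although $Z=\infty$ almost
everywhere.

Encode a nonempty word $v$ by an integer $n(v)$ as follows: write each letter
in base $2$, precede it by a digit $2$, concatenate, and read the result in
base $3$. The map $v\mapsto n(v)$ is injective, and
\[
|v|\leq n(v)<3^{\xi(v)},\qquad\text{where }\xi(a)=2+\log_2a.
\]

\begin{lem}\label{lem:code}
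We have $\sum_{v\neq\emptyset}\sum_{a>n(v)}f_a\nu(v)=\infty$.
\end{lem}

\begin{proof}
For large $a$, the inequality $\xi(v)<\xi(a)/2$ implies $n(v)<a$. By
\eqref{eq:wald}, for such $a$,
\[
1+\sum_{v\neq\emptyset:\ n(v)<a}\nu(v)\geq U_\xi(\xi(a)/2)
\geq\frac{\xi(a)}{2Ke_\xi(\xi(a))}.
\]
It remains to show that $\sum_af_a\xi(a)/e_\xi(\xi(a))=\infty$, a classical
fact (see \cite{Eri}). The functions $e_\xi(t)$ and $t/e_\xi(t)$ are
nondecreasing, so
\[
\frac{\min(\xi(a),t)}{e_\xi(t)}\leq\frac{\xi(a)}{e_\xi(\xi(a))}.
\]
The left-hand side has sum $1$ against the weights $f_a$. It tends to $0$
when $t\to\infty$, since $e_\xi(t)\to\infty$ by assumption. If the series
converged, this would contradict the dominated convergence theorem.
\end{proof}

\begin{lem}\label{lem:stage}
Let $N_0\geq0$ and $\delta\in(0,1)$. There are $N_1>N_0$ and intervals $A_n$,
for $N_0<n\leq N_1$, such that
\[
\nu\Bigl(Y\cap\bigcup_{N_0<n\leq N_1}T^{-n}A_n\Bigr)\leq3K\delta
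\]
and, whatever the choice of the other intervals,
\[
\nu\Bigl(\sum_{m\geq N_0}p_m1_{R_m}\geq\frac1{4K^3}\Bigr)\geq\frac1{16K^3}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:code}, there is an integer $L$ such that the finite set
$\mathcal P$ of pairs $(a,v)$ with $v\neq\emptyset$ and $n(v)<a\leq L$
satisfies
\[
\Lambda:=\sum_{(a,v)\in\mathcal P}f_a\nu(v)\geq1/\delta.
\]
Let $\mathcal P_m$ consist of the pairs in $\mathcal P$ for which $L$ divides
$m+a-1+|v|$, and put $\pi(m)=\sum_{(a,v)\in\mathcal P_m}f_a\nu(v)$. The
function $\pi$ is $L$-periodic, and its sum over a period is $\Lambda$.

We first compare the returns in the different classes modulo $L$. Let
$V_b(M)$ be the sum of the $u_n$ with $0\leq n\leq M$ and $n\equiv b$, and let
$V=V_0$. Let $\mathcal V_b$ be the set of words of duration $\equiv b$ having
no shorter prefix with this property. Their cylinders are disjoint. They
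cover almost all of $Y$, since at each step the next letter leads to the class
$b$ with conditional probability at least $f_L/K$. Every word of duration
$\equiv b$ is uniquely a concatenation of a word of $\mathcal V_b$ and a word
of duration $\equiv0$. Thus $V_b(M)$ agrees, up to a factor $K$, with
$\sum_{v\in\mathcal V_b}\nu(v)V(M-|v|)$. In particular $V_b\leq KV$, and hence
$V(M)\to\infty$. As $u_n\leq1$, we have $V(M-j)/V(M)\to1$ for each $j$, and
Fatou's lemma gives $\liminf V_b(M)/V(M)\geq1/K$. We can therefore fix
$M>N_0$ such that, for all $b$,
\begin{equation}\label{eq:classes}
\frac{V(M)}{2K}\leq\sum_{N_0\leq n\leq M,\ n\equiv b}u_n\leq V_b(M)\leq KV(M).
\end{equation}

Let $N_1=M+2L$, and let $B\subset Y$ be an interval with
$\nu(B)=\delta/V(M)$. For each multiple $t\leq N_1$ of $L$, and each nonempty
word $v$ with $n(v)<L$ and $t-n(v)>N_0$, put
\[
A_{t-n(v)}=g^{n(v)-|v|}(\psi_vB).
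\]
These indices are distinct. Let the other $A_n$ with $N_0<n\leq N_1$ be
empty. If $T^{t-n(v)}y\in A_{t-n(v)}$, then $T^ty\in B$. By
\eqref{eq:markov}, the set of points of $Y$ which visit one of these intervals
has measure at most $K\nu(B)V(N_1)\leq3K\delta$.

Now let $N_0\leq m\leq M$ and $(a,v)\in\mathcal P_m$. Put $t=m+a-1+|v|$ and
$k=a-1-n(v)+|v|\geq1$. Then $t\leq N_1$ and $m+k=t-n(v)>N_0$, so that
\[
g^kA_{m+k}=g^{a-1}(\psi_vB).
\]
For fixed $m$, these sets are disjoint. Indeed, they lie in $J_{a-1}$, the
letter $a$ determines $|v|$ because $|v|<L$, and distinct words of the same
duration have disjoint cylinders. Their lengths are
$\nu(\psi_a\psi_vB)\geq K^{-2}f_a\nu(v)\nu(B)$. Hence
\begin{equation}\label{eq:plower}
p_m\geq K^{-2}\nu(B)\pi(m)\qquad(N_0\leq m\leq M).
\end{equation}

Let $X=\sum_{m=N_0}^M\pi(m)1_{R_m}$. By \eqref{eq:classes}, we have
$\int X\dd\nu\geq\Lambda V(M)/(2K)$ and
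\[
\int X^2\dd\nu\leq2K\sum_{m=N_0}^M\pi(m)u_m\sum_{n=0}^M\pi(m+n)u_n
\leq2K^2\Lambda V(M)\int X\dd\nu.
\]
By \eqref{eq:PZ}, $X\geq\Lambda V(M)/(4K)$ on a set of measure at least
$1/(16K^3)$. On this set, \eqref{eq:plower} gives
$\sum_{m\geq N_0}p_m1_{R_m}\geq\delta\Lambda/(4K^3)\geq1/(4K^3)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:general}]
Apply Lemma \ref{lem:stage} on consecutive ranges of integers, with
$\delta=2^{-j}$ at the $j$-th step. By the first Borel-Cantelli lemma, almost
every point of $Y$ visits the resulting intervals finitely often. On the other
hand, the tails of the series $Z$ do not tend to $0$ on a subset of $Y$ of
measure at least $1/(16K^3)$. By Lemma \ref{lem:01}, the first event in
\eqref{eq:levy} is null, while the second has full measure.
\end{proof}

\end{document}
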